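\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fM}{\overline{\mathfrak{M}}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

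\title[Volumes of K-Moduli Spaces]{Volumes of K-Moduli Spaces of del Pezzo Surfaces and Cubic Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Weil--Petersson volumes of the K-moduli spaces of del Pezzo surfaces of degrees one and two, of cubic threefolds, and of cubic fourfolds. For the surfaces, we follow the CM line bundle through the wall-crossings that separate K-moduli from GIT. For the cubics, we extend Hirzebruch--Mumford proportionality to automorphic forms with poles on a hyperplane arrangement in a ball or a type IV domain. As an application, we obtain the growth of the rings of invariants of cubic forms in five and six variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Weil--Petersson volume is among the most basic numerical invariants of a moduli space. For curves it is the top self-intersection of the class $\kappa_1$. For Fano varieties the role of $\kappa_1$ is played by the CM line bundle $\Lambda$ on the K-moduli space $\fM$. The number
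\[
\vol(\fM)\ =\ \big(\Lambda^{\dim \fM}\big)
\]
is the total volume of the moduli space of K\"ahler--Einstein metrics on the corresponding Fano manifolds. Following a suggestion of Spotti \cite{Spo17}, Tambasco \cite{Tam20} posed the problem of computing these volumes, and treated intersections of two quadrics and log Fano hyperplane arrangements.

In this paper, we solve this problem for the remaining del Pezzo surfaces and for cubic hypersurfaces of dimensions three and four. In degree at least three, the K-moduli space of del Pezzo surfaces is at most a point or is a weighted projective space \cite{OSS16}, so only degrees one and two are at issue. The difficulties are of two kinds:
\begin{itemize}
\item in degrees one and two, the K-moduli space differs from the GIT quotient of the anticanonical models; and
\item for cubic threefolds and fourfolds the two agree \cite{LX19,Liu22}, but the groups have ranks four and five, and there are strictly semistable points.
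\end{itemize}

\begin{theorem}\label{thm:main}
The Weil--Petersson volumes of the K-moduli spaces of
\begin{enumerate}
\item[\textup{(1)}] del Pezzo surfaces of degree two,
\item[\textup{(2)}] del Pezzo surfaces of degree one,
\item[\textup{(3)}] cubic threefolds, and
\item[\textup{(4)}] cubic fourfolds
\end{enumerate}
are the numbers in Table~\ref{table:volumes}.
\end{theorem}

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{|l|c|c|}
\hline
family & $\dim\fM$ & $\vol(\fM)$\\ \hline
del Pezzo surfaces of degree two & $6$ & $\dfrac{4471}{580608}$\\ \hline
del Pezzo surfaces of degree one & $8$ & $\dfrac{1093727}{11147673600}$\\ \hline
cubic threefolds & $10$ & $\dfrac{2^{25}\cdot 7\cdot 809}{3^3\cdot 5^2}$\\ \hline
cubic fourfolds & $20$ & $\dfrac{3^{86}\cdot 23\cdot 691\cdot 3617\cdot 43867}{2^{10}\cdot 5^4\cdot 7^2\cdot 11\cdot 13\cdot 17}$\\ \hline
\end{tabular}
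\medskip
\caption{Weil--Petersson volumes of K-moduli spaces}
\label{table:volumes}
\end{table}

For the cubics we pass to the period domain. There the invariants of cubic forms become automorphic forms with poles on a hyperplane arrangement \cite{LS07,Loo09}. Hirzebruch--Mumford proportionality counts only the holomorphic forms. Our second theorem, which applies to general arithmetic arrangements, counts all of them.

Let $D$ be a ball or a type IV domain of dimension $n$, let $\Gamma$ be an arithmetic group of isometries of the underlying lattice, and let $\cH$ be an arithmetic arrangement in $D$; see \S\ref{sec:forms}. A \emph{flat} is a nonempty intersection of members of $\cH$, including $D$ itself. Each flat $F$ has a M\"obius number $\mu(F)$ and an orbifold volume $v(F)$. Write $M^!_k(\Gamma)$ for the space of meromorphic automorphic forms of weight $k$ that are holomorphic outside $\cH$.

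\begin{theorem}\label{thm:prop}
Assume that every flat has dimension at least $2$ if $D$ is a ball, and at least $3$ if $D$ is of type IV. Then
\[
\lim_{k\to\infty}\frac{\dim M^!_k(\Gamma)}{k^n/n!}\ =\ \sum_{F \bmod \Gamma}|\mu(F)|\,v(F),
\]
where $k$ runs over the multiples of the number of scalars in $\Gamma$.
\end{theorem}

Whenever $\Proj\bigoplus_k M_k^!(\Gamma)$ is the Looijenga compactification of the arrangement complement \cite{Loo03}, the sum is its degree. In particular, we obtain the following result in classical invariant theory.

\begin{cor}\label{cor:GIT}
The degrees of $\cO(1)$ on the GIT quotients of cubic threefolds and of cubic fourfolds are, respectively,
\[
\frac{7\cdot 809}{2^{15}\cdot 3^3\cdot 5^{12}}
\qquad\text{and}\qquad
\frac{23\cdot 691\cdot 3617\cdot 43867}{2^{50}\cdot 3^{14}\cdot 5^4\cdot 7^2\cdot 11\cdot 13\cdot 17}.
\]
\end{cor}

\subsection{Prior and related work}
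The relation between the CM line bundle and the Weil--Petersson metric on K-moduli spaces is due to Li--Wang--Xu \cite{LWX18}. The closest earlier work is \cite{Tam20}, which applies Jeffrey--Kirwan localization to quotients by $\SL_2$ and $\SL_3$. Localization also expresses the degree of the GIT quotient of cubics as an iterated residue, but to our knowledge none of the four volumes in Table~\ref{table:volumes} has been computed before. The K-moduli spaces of del Pezzo surfaces were constructed by Odaka--Spotti--Sun \cite{OSS16}. We use their descriptions by wall-crossing, given in \cite{ADL24} for degree two and in \cite{ADLLZ26} for degree one.

For $\cH=\emptyset$, Theorem~\ref{thm:prop} is the proportionality theorem of Hirzebruch and Mumford \cite{Mum77}. The algebras $\bigoplus_k M^!_k(\Gamma)$ were introduced by Looijenga \cite{Loo03}, and Wang--Williams \cite{WW21} determined many of them in cases where they are free. Our upper bound restricts leading coefficients to subdomains, as Gritsenko--Hulek--Sankaran do for zeros along branch divisors in \cite{GHS08}. Its local model is the partial fraction decomposition of Terao and Horiuchi--Terao \cite{Ter02,HT03}. Our lower bound uses Poincar\'e series with poles, which in one variable go back to Petersson. The volumes of the individual flats are evaluated with the help of \cite{GHS07,Pra89,ES14}.

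\subsection{Outline of the paper}
\S\ref{sec:prelim} collects facts on the CM line bundle, binary forms and automorphic forms. \S\ref{sec:prop} proves Theorem~\ref{thm:prop}. \S\ref{sec:cubics} applies it to cubics, proving Theorem~\ref{thm:main}(3)--(4) and Corollary~\ref{cor:GIT}. Finally, \S\ref{sec:dP} proves Theorem~\ref{thm:main}(1)--(2).

\subsection{Conventions and notations}
\begin{itemize}
\item All varieties are defined over $\bC$, and $\bQ$-line bundles are written additively.
\item Degrees are computed on good moduli spaces and GIT quotients, not on stacks.
\item $V_d$ is the space of binary forms of degree $d$ in $u,v$, and $T\subset\PGL_2$ is the diagonal torus. The weights of $T$ on $V_{2r}$ are $-r,\dots,r$.
\item On a graded affine space, $\sigma$ is the $\bG_m$-equivariant class for which a function of degree $w$ is a section of $w\sigma$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

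\subsection{The CM line bundle}
The CM $\bQ$-line bundle of a family $\pi\colon\cX\to B$ of $n$-dimensional Fano varieties is the Deligne pairing with class
\[
\lambda(\cX)\ =\ -\pi_*(-K_{\cX/B})^{n+1}.
\]
It is functorial, and no stability of the fibers is needed to define it.

\begin{theorem}[\cite{LWX18}]
On a K-moduli space $\fM$ of smoothable Fano varieties, $\lambda$ descends to a $\bQ$-line bundle $\Lambda$. It carries a continuous metric whose curvature is a positive current extending the Weil--Petersson form of the locus of smooth varieties.
\end{theorem}

We normalize the Weil--Petersson form to be the Chern form of this metric. The Monge--Amp\`ere measure of a continuous potential puts no mass on proper subvarieties. Hence the integral of the top power of this form over the locus of smooth varieties is $\vol(\fM)$.

\begin{lemma}\label{lem:CM}
Let $\cX\to B$ be a family of $n$-dimensional well-formed weighted complete intersections. Suppose that the coordinates have classes $a_i\xi+\alpha_i$ and the equations have classes $d_j\xi+\beta_j$, where $\xi=c_1(\cO(1))$ and $\alpha_i,\beta_j$ come from $B$. Set $I=\sum a_i-\sum d_j$ and $\delta=\prod d_j/\prod a_i$. Then
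\[
\lambda(\cX)\ =\ \delta I^n\Big(\sum_j\big(n+1-\tfrac{I}{d_j}\big)\beta_j-\sum_i\big(n+1-\tfrac{I}{a_i}\big)\alpha_i\Big).
\]
The same holds equivariantly.
\end{lemma}

\begin{proof}
On the ambient bundle we have $\prod(a_i\xi+\alpha_i)=0$ and $[\cX]=\prod(d_j\xi+\beta_j)$. Therefore $\pi_*\xi^n=\delta$ and $\pi_*\xi^{n+1}=\delta\big(\sum\beta_j/d_j-\sum\alpha_i/a_i\big)$. Now expand the $(n+1)$-st power of $-K_{\cX/B}=I\xi+\sum\alpha_i-\sum\beta_j$.
\end{proof}

For the universal cubic $n$-fold, this gives
\begin{equation}\label{eq:CMcubic}
\lambda\ =\ \cO\big((n-1)^n(2n+4)\big),
\end{equation}
which is $\cO(80)$ for $n=3$ and $\cO(972)$ for $n=4$.

\subsection{GIT of binary forms}

\begin{prop}\label{prop:binary}
The following are the degrees of $\cO(1)$.
\begin{enumerate}
\item[\textup{(1)}] On $\bP(V_8)\git\SL_2$ it is $\frac1{1008}$, and on $\bP(V_{12})\git\SL_2$ it is $\frac{809}{5702400}$.
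\item[\textup{(2)}] Give the coordinates on $V_4$ and $V_6$ degrees $2$ and $3$. On $\Proj\bC[V_4\oplus V_6]^{\PGL_2}$ it is $\frac{17}{43545600}$.
\item[\textup{(3)}] Let $W=\langle u^4,v^4\rangle\oplus V_6$, with coordinates of degrees $1$ and $2$ on the two summands. On $\Proj\bC[W]^T$ it is $\frac{151}{161280}$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) consists of the cases $d=8,12$ of Hilbert's formula \cite{Hil93}
\[
-\frac1{2\cdot d!}\sum_{0\le i<d/2}(-1)^i\binom di\Big(\frac d2-i\Big)^{d-3}.
\]

In (2) there are invariants of degrees $4$ and $9$: the quadratic invariant of $f_4$, and the pairing of $f_6$ with the sextic covariant of $f_4$. In (3) the weights generate the character group of $T\times\bG_m$. So in both cases the degrees of the invariants have greatest common divisor one, and the required degree is the leading coefficient of the Hilbert series at $t=1$.

Let the coordinates have degrees $w_j$ and $T$-weights $r_j$. By the Molien--Weyl formula, the Hilbert series is
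\[
\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\rho(\theta)\,d\theta}{\prod_j(1-t^{w_j}e^{ir_j\theta})},
\]
where $\rho=1-\cos\theta$ in (2) and $\rho=1$ in (3). Put $t=e^{-s}$. The complement of a small neighborhood of $\theta=0$ contributes $O(s^{-6})$, since at most six factors are small at any point there. Inside the neighborhood, the $j$-th factor has absolute value at least a constant times $s+|r_j\theta|$. We may thus substitute $\theta=sy$ and apply dominated convergence. Writing $z=y^2$, the leading terms are
\[
\frac{s^{-9}}{864\pi}\int_\bR g_2(z)\,dy
\qquad\text{and}\qquad
\frac{s^{-8}}{16\pi}\int_\bR g_3(z)\,dy,
\]
where
\begin{align*}
g_2&=\frac{z}{(z+1)^2(z+4)(z+9)(4z+9)}\\
&=-\frac{1/120}{(z+1)^2}+\frac{271/14400}{z+1}+\frac{4/315}{z+4}-\frac{1/960}{z+9}-\frac{16/525}{z+9/4},\\[4pt]
g_3&=\frac1{(4z+1)(9z+4)(z+1)(z+4)}\\
&=\frac{16/315}{z+1/4}-\frac{81/1120}{z+4/9}+\frac{1/45}{z+1}-\frac{1/1440}{z+4}.
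\end{align*}
Since $\int dy/(y^2+a^2)=\pi/a$ and $\int dy/(y^2+1)^2=\pi/2$, the two integrals equal $17\pi/50400$ and $151\pi/10080$.
\end{proof}

\subsection{Automorphic forms and arrangements}\label{sec:forms}
Let $L$ be either a Hermitian lattice of signature $(n,1)$ over the integers of an imaginary quadratic field, or an integral lattice of signature $(n,2)$. Let $h$ be the induced Hermitian form on $L\otimes\bC$, linear in the first variable; in the second case $h(z,w)=(z,\bar w)$. Let $D^\bullet$ be the cone $\{h(z,z)<0\}$ in the first case, and a component of $\{(z,z)=0,\ h(z,z)<0\}$ in the second. Then $D=D^\bullet/\bC^*$ is a ball or a type IV domain. We assume $n\ge2$ in the first case and $n\geq 3$ in the second.

Let $\Gamma$ have finite index in the group of isometries of $L$ preserving $D^\bullet$. An automorphic form of weight $k$ is a $\Gamma$-invariant function on $D^\bullet$, homogeneous of degree $-k$. Write $M_k(\Gamma)\supseteq S_k(\Gamma)$ for the holomorphic forms and the cusp forms. Let $\cL$ be the $\bQ$-line bundle of forms of weight one on the Baily--Borel compactification of $\Gamma\backslash D$, and set $\vol(\Gamma\backslash D)=(\cL^n)$. By proportionality, this equals $|\chi^{\mathrm{orb}}(\Gamma\backslash D)|/(n+1)$ for a ball. In type IV it is twice the Hirzebruch--Mumford volume of \cite{GHS07}.

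\begin{theorem}[\cite{BB66,Mum77,Bai73}]\label{thm:classical}
Suppose that $\Gamma$ is neat.
\begin{enumerate}
\item[\textup{(1)}] The spaces $M_m(\Gamma)$ are finite-dimensional and vanish for $m<0$. Both $\dim M_m(\Gamma)$ and $\dim S_m(\Gamma)$ equal $\vol(\Gamma\backslash D)\,m^n/n!+O(m^{n-1})$.
\item[\textup{(2)}] For $m\gg0$ and $w\in D^\bullet$, the series $\sum_{\gamma\in\Gamma}h(\gamma z,w)^{-m}$ converges absolutely and locally uniformly. As $w$ varies, these series span $S_m(\Gamma)$.
\end{enumerate}
\end{theorem}

The spanning statement holds because the series is a nonzero multiple of the reproducing kernel of $S_m(\Gamma)$.

\begin{defn}
Let $R\subset L$ be a finite union of $\Gamma$-orbits of vectors of positive norm, and put $\ell_r=h(\,\cdot\,,r)$. The hyperplanes $\{\ell_r=0\}\subset D$, for $r\in R$, form an \emph{arithmetic arrangement} $\cH$. Its M\"obius function is defined on flats by $\mu(D)=1$ and $\sum_{F'\supseteq F}\mu(F')=0$ for $F\neq D$. Let $Z\subset\Gamma$ be the group of scalars, $\Gamma_F$ the stabilizer of $F$, and $G_F\subset\Gamma/Z$ the finite group fixing $F$ pointwise. We set
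\[
v(F)\ =\ \vol(\Gamma_F\backslash F)\,/\,|G_F|.
\]
\end{defn}

Each flat is the domain attached to the orthogonal complement of a positive definite sublattice spanned by elements of $R$. We use two standard finiteness properties (cf.\ \cite{Loo03}). First, there are finitely many $\Gamma$-orbits of flats, because only finitely many Gram matrices occur. Second, if $K\subset D^\bullet$ is compact, then
\begin{equation}\label{eq:finite}
|\ell_r|\geq 1\ \text{ on }K\quad\text{for all but finitely many } r\in R.
\end{equation}
Indeed, for $C\gg0$ the form $r\mapsto h(r,r)+C|\ell_r(z)|^2$ is positive definite, uniformly in $z\in K$.

\section{Proportionality for arrangement complements}\label{sec:prop}

In this section we prove Theorem~\ref{thm:prop}. We filter meromorphic forms by their total pole order, identify the leading coefficients with automorphic forms on flats, and then show that almost all leading coefficients occur.

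\subsection{The pole filtration}
Let $\cP_j$ be the $\cO_{D^\bullet}$-module generated by the functions $1/(\ell_{r_1}\cdots\ell_{r_j})$, with $r_i\in R$ and repetitions allowed. Thus $\cP_{-1}=0\subset\cP_0=\cO_{D^\bullet}\subset\cP_1\subset\cdots$. For a flat $F$, let $C_{F,j}$ be the $\bC$-span of those functions $1/(\ell_{r_1}\cdots\ell_{r_j})$ whose $j$ hyperplanes intersect exactly in $F$. We have $C_{D,0}=\bC$, and $C_{D,j}=0$ for $j>0$. If $F$ has codimension $c\ge1$, then $C_{F,0}=0$, and Terao's theorem \cite{Ter02}, applied to the finitely many hyperplanes containing $F$, gives
\begin{equation}\label{eq:Terao}
\dim C_{F,j}\ =\ |\mu(F)|\binom{j-1}{c-1}\qquad (j\geq 1).
\end{equation}

\begin{lemma}\label{lem:symbol}
Multiplication induces an isomorphism
\[
\bigoplus_F\ \cO_{F^\bullet}\otimes C_{F,j}\ \xrightarrow{\ \sim\ }\ \cP_j/\cP_{j-1}.
\]
\end{lemma}

\begin{proof}
The case $j=0$ is trivial. For a generator $1/(\ell_{r_1}\cdots\ell_{r_j})$ of $C_{F,j}$, the forms $\ell_{r_i}$ generate the ideal of $F^\bullet$, and multiplying by one of them lands in $\cP_{j-1}$. So the map is well defined. It is surjective because, at a point $x$, a generator of $\cP_j$ either has all its hyperplanes through $x$ or lies in $\cP_{j-1}$.

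Suppose that a nonzero local section $(g_F)$ maps to zero. Choose $F$ maximal under inclusion with $g_F\ne0$, and let $x$ be a general point of $F^\bullet$ with $g_F(x)\neq0$. No other flat $F'$ with $g_{F'}\ne0$ passes through $x$. Hence a lift of $g_F$ lies in $\cP_{j-1}$ near $x$, and so has order at least $-(j-1)$ along $F^\bullet$. On the other hand, a basis of the linear forms vanishing on $F$ gives coordinates transverse to $F^\bullet$. In these coordinates $g_F(x)$ is a nonzero rational function, homogeneous of degree $-j$. The lift therefore has order exactly $-j$, a contradiction.
\end{proof}

For a section of $\cP_j$, we call the component indexed by $F$ its \emph{symbol along $F$}.

Assume for now that $\Gamma$ is neat. The group $\Gamma_F$ preserves the definite lattice $L\cap F^\perp$, so it acts trivially on this lattice and hence on $C_{F,j}$. Let $M^{(j)}_k\subseteq M^!_k(\Gamma)$ be the subspace of sections of $\cP_j$. The finiteness of the number of orbits of flats shows that these subspaces exhaust $M^!_k(\Gamma)$. Taking symbols gives an injection
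\begin{equation}\label{eq:symbol}
M_k^{(j)}/M_k^{(j-1)}\ \hookrightarrow\ \bigoplus_{F\bmod\Gamma}M_{k-j}(\Gamma_F)\otimes C_{F,j}.
\end{equation}

\subsection{Poincar\'e series with poles}

\begin{prop}\label{prop:Poincare}
There is an integer $m_0$, independent of $j$ and $k$, such that for $k-j\geq m_0$ the image of \eqref{eq:symbol} contains $\bigoplus_F S_{k-j}(\Gamma_F)\otimes C_{F,j}$.
\end{prop}

\begin{proof}
Choose $m_0$ so that Theorem~\ref{thm:classical}(2) holds for $m\geq m_0$ on every flat, including $D$. Fix a flat $F$, a point $w\in F^\bullet$ and a generator $\varphi=1/(\ell_{r_1}\cdots\ell_{r_j})$ of $C_{F,j}$. Put $m=k-j$ and
\[
P(z)\ =\ \sum_{\gamma\in\Gamma}\varphi(\gamma z)\,h(\gamma z,w)^{-m}.
\]
Let $x\in D^\bullet$, and let $K$ be a compact neighborhood of $x$ meeting only the hyperplanes through $x$. By \eqref{eq:finite}, finitely many $\ell_r$ vanish at $x$, and all the others are bounded away from zero on $K$ by a single constant.

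Group the terms of $P$ according to the product of those factors of $1/(\varphi\circ\gamma)$ that vanish at $x$. There are finitely many groups. Each is the reciprocal of that product times a series dominated on $K$ by a constant multiple of $\sum|h(\gamma z,w)|^{-m}$. It follows that $P\in M_k^{(j)}$.

A group lies in $\cP_{j-1}$ near $x$ unless all $j$ factors vanish at $x$. The remaining terms have $x\in\gamma^{-1}F^\bullet$ and $\varphi\circ\gamma\in C_{\gamma^{-1}F,j}$. Thus the symbol of $P$ is zero along every flat outside the orbit of $F$. Along $F$ only the terms with $\gamma\in\Gamma_F$ contribute, and the symbol is
\[
\Big(\sum_{\gamma\in\Gamma_F}h(\gamma z,w)^{-m}\Big)\Big|_{F^\bullet}\otimes\varphi .
\]
By Theorem~\ref{thm:classical}(2) for $F$, these symbols span $S_m(\Gamma_F)\otimes C_{F,j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prop}]
Suppose first that $\Gamma$ is neat. By the hypothesis on dimensions, Theorem~\ref{thm:classical}(1) applies to every flat. In particular, the target of \eqref{eq:symbol} vanishes for $j>k$. Summing over $j$, the injection \eqref{eq:symbol} bounds $\dim M_k^!(\Gamma)$ from above and Proposition~\ref{prop:Poincare} bounds it from below. The flat $D$ contributes $v(D)k^n/n!+O(k^{n-1})$ to both bounds. By \eqref{eq:Terao}, a flat of codimension $c\geq1$ contributes to both bounds
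\[
|\mu(F)|\,v(F)\sum_{j=1}^{k}\frac{j^{c-1}}{(c-1)!}\cdot\frac{(k-j)^{n-c}}{(n-c)!}+O(k^{n-1})
\ =\ |\mu(F)|\,v(F)\,\frac{k^n}{n!}+O(k^{n-1}).
\]
This proves the theorem for neat groups.

In general, choose a neat normal subgroup $\Gamma'\subseteq\Gamma$ of finite index, and let $G=\Gamma/Z\Gamma'$. Counting orbits shows that the right-hand side for $\Gamma'$ is $|G|$ times the right-hand side for $\Gamma$. The group $G$ acts faithfully on $\Gamma'\backslash D$. For a large multiple $a$ of $|Z|$, we can therefore choose $f_1,\dots,f_{|G|}\in M_a(\Gamma')$ with $\det(gf_i)_{g,i}\neq0$, by prescribing their values on a free orbit. For $k$ divisible by $|Z|$, the maps $(p_i)\mapsto\sum p_if_i$ and $f\mapsto\big(\sum_g g(ff_i)\big)_i$ are then injections
\[
M^!_{k-a}(\Gamma)^{\oplus|G|}\ \hookrightarrow\ M_k^!(\Gamma')\ \hookrightarrow\ M^!_{k+a}(\Gamma)^{\oplus|G|}.
\]
So the limit for $\Gamma$ exists and is $1/|G|$ times the limit for $\Gamma'$.
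\end{proof}

\section{Cubic threefolds and fourfolds}\label{sec:cubics}

By \cite{LX19,Liu22}, the K-moduli spaces of cubic threefolds and fourfolds are the GIT quotients, and $\Lambda$ is given by \eqref{eq:CMcubic}. In each case, we list the flats of the relevant arrangement and compute their volumes.

\subsection{Cubic threefolds}
Let $\theta=\sqrt{-3}$. Consider the Hermitian lattice $L=\langle3\rangle\oplus L_0$ over the Eisenstein integers, where $L_0=\theta L_0^*$ has signature $(9,1)$. Let $\Gamma=\mathrm U(L)$, let $H\subset D$ be the ball of $L_0$, and let $\cH$ be the orbit of $H$.

\begin{theorem}[\cite{ACT11,LS07}]\label{thm:ACT}
The period map identifies the moduli space of stable cubic threefolds with $\Gamma\backslash(D\setminus\cH)$. For sufficiently divisible $k$, it identifies $M^!_k(\Gamma)$ with the space of $\SL_5$-invariants of cubic forms of degree $5k/3$.
\end{theorem}

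The factor $5/3$ is the homogeneity of the period. The period of a cubic form $f$ is the residue of $\Omega/(f-x_5^3)^2$ on $\bP^5$, and replacing $f$ by $tf$ multiplies it by $t^{1/3-2}$.

\begin{prop}\label{prop:threefold}
The flats are $D$ and the translates of $H$. Their volumes are
\[
v(H)\ =\ \frac{809}{2^{18}\cdot3^{14}\cdot5^2\cdot11},\qquad v(D)\ =\ 1847\cdot v(H).
\]
\end{prop}

\begin{proof}
Let $r,r'$ be vectors of norm $3$ spanning orthogonal summands of $L$, whose hyperplanes are distinct and meet in $D$. Then $h(r,r')$ is divisible by $3$ and has absolute value less than $3$, so it is zero. Thus $\langle3\rangle^{\oplus2}$ splits off $L$, which contradicts $|\theta L^*/L|=3$. So the members of $\cH$ are pairwise disjoint.

The stabilizer of $H$ is $\mu_6\times\mathrm U(L_0)$, so $|G_H|=6$. The quotient $\mathrm U(L_0)\backslash H$ is the moduli space of stable binary forms of degree $12$, through the periods of $dx/y$ on $y^6=f_{12}(x)$; see \cite{DM86,Thu98,ACT11}. These periods have degree $-1/6$ in $f_{12}$, so $\cL=\frac16\cO(1)$ there. Proposition~\ref{prop:binary}(1) gives
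\[
v(H)\ =\ \frac16\cdot\frac1{6^9}\cdot\frac{809}{5702400},
\]
which is the stated value.

Since the rank $11$ is prime to $6$, we have $\Gamma/Z\simeq\mathrm{SU}(L)$. The lattice $L$ is unimodular away from $3$. At $3$ it has odd rank and $\theta L^*/L$ has length one. Hence $\mathrm{SU}(L)$ is a principal arithmetic group whose parahoric subgroups are hyperspecial away from $3$ and special at $3$. For such a group, Prasad's formula \cite{Pra89}, as evaluated in \cite[Theorem 1.1 and \S3]{ES14}, reads
\[
\chi^{\mathrm{orb}}(\Gamma\backslash D)\ =\ \frac{11}{2^{10}}\prod_{j=1}^5\zeta(1-2j)\,L(-2j,\chi_{-3}).
\]
The absolute values of the zeta factors are $\frac1{12},\frac1{120},\frac1{252},\frac1{240},\frac1{132}$. Those of the $L$-factors are $\frac29,\frac23,\frac{14}3,\frac{1618}{27},\frac{3694}3$. Dividing by $11$ gives $v(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(3)}]
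By Theorems~\ref{thm:prop} and \ref{thm:ACT}, the degree of $\frac53\cO(1)$ on the GIT quotient is
\begin{equation}\label{eq:threefold}
v(D)+v(H)\ =\ 1848\cdot v(H)\ =\ \frac{7\cdot809}{2^{15}\cdot3^{13}\cdot5^2}.
\end{equation}
As $\Lambda=\cO(80)=48\cdot\frac53\cO(1)$, the volume is $48^{10}$ times this number.
\end{proof}

\subsection{Cubic fourfolds}
Let $\II$ be the even unimodular lattice of signature $(18,2)$, let $L=A_2\oplus\II$, and let $\Gamma=\mathrm O^+(L)$. A \emph{root} is a vector of norm $2$, and a \emph{long root} is a vector of norm $6$ lying in $3L^*$. The hyperplanes of the roots form one $\Gamma$-orbit, and so do those of the long roots \cite{Has00}. Let $H_\Delta$ and $H_\infty$ be representatives, and let $\cH$ be the orbit of $H_\infty$.

\begin{theorem}[\cite{Loo09,Laz10}]\label{thm:LL}
Keep the notation introduced above.
\begin{enumerate}
\item[\textup{(1)}] For sufficiently divisible $k$, the period map identifies $M_k^!(\Gamma)$ with the space of $\SL_6$-invariants of cubic forms of degree $2k$.
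\item[\textup{(2)}] There is an automorphic form of weight $48$, with a character, whose divisor consists of the translates of $H_\Delta$ with multiplicity $1$ and those of $H_\infty$ with multiplicity $27$.
\end{enumerate}
\end{theorem}

The form in (2) is the quasi-pullback of the Borcherds form $\Phi_{12}$; see \cite[Proposition 6.6]{Laz10}. Set $Z_r=\prod_{j=1}^r|B_{2j}|/(2j)$, where the $B_{2j}$ are the Bernoulli numbers. Then
\begin{equation}\label{eq:Z}
Z_9=\frac{691\cdot3617\cdot43867}{2^{25}\cdot3^{13}\cdot5^4\cdot7^3\cdot11\cdot13\cdot17\cdot19},\qquad Z_{10}=\frac{174611}{6600}\,Z_9 .
\end{equation}

\begin{prop}\label{prop:fourfold}
There are three orbits of flats, represented by $D$, $H_\infty$ and the domain $F$ of $\II$. Their M\"obius numbers are $1,-1,2$, and
\[
v(D)=\frac{1847}{3}\cdot\frac{Z_{10}}{2^9},\qquad v(H_\infty)=\frac{Z_{10}}{2^9},\qquad v(F)=\frac1{792}\cdot\frac{Z_9}{2^9}.
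\]
\end{prop}

\begin{proof}
Let $r,r'$ be long roots whose hyperplanes are distinct and meet in $D$, so that $|(r,r')|<6$. Since $L^*/L\simeq\bZ/3$, we may change the sign of $r'$ so that $a=(r-r')/3$ lies in $L$. Its norm $(12-2(r,r'))/9$ is even, which forces $(r,r')=-3$. The sum of $N$ long roots with pairwise products $-3$ has norm $3N(3-N)$, so at most three members of $\cH$ pass through a point. As $-r-r'$ is also a long root, every flat of codimension at least two has codimension exactly two and lies on exactly three hyperplanes. Its M\"obius number is $2$.

The vectors $a$ and $a+r'$ span a lattice $A\simeq A_2$, and $A^*=A+\bZ\,\frac r3$ is contained in $L^*$. Hence $A$ is an orthogonal summand of $L$. Its complement is even unimodular, and so is isomorphic to $\II$. Thus all flats of codimension two are translates of $F$. The stabilizer of $F$ is $\mathrm O(A_2)\times\mathrm O^+(\II)$, so $|G_F|=12$.

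The complement of a long root of $A_2$ is $\langle2\rangle\oplus\II$, and that of a root of $A_2$ is $\langle6\rangle\oplus\II$. In both cases the vector and its complement span a sublattice of index two, glued along the $2$-parts of the discriminant groups. Every isometry of the complement therefore extends to $L$, and $|G_{H_\infty}|=|G_{H_\Delta}|=2$.

By \cite[\S3]{GHS07}, the volumes of the quotients by $\mathrm O^+$ for the lattices $\II$, $\langle2\rangle\oplus\II$ and $\langle6\rangle\oplus\II$ are, in our normalization,
\[
\frac{Z_9}{2^8\cdot132},\qquad\frac{Z_{10}}{2^8},\qquad\frac{(3^{10}+1)Z_{10}}{2^9}.
\]
Dividing by $12$, $2$ and $2$ gives $v(F)$, $v(H_\infty)$ and $v(H_\Delta)$. Finally, intersect the divisor in Theorem~\ref{thm:LL}(2) with $\cL^{19}$ on the Baily--Borel compactification for a neat subgroup. This yields
\[
48\,v(D)\ =\ v(H_\Delta)+27\,v(H_\infty)\ =\ \frac{(3^{10}+55)\,Z_{10}}{2^{10}},
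\]
and $3^{10}+55=32\cdot1847$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(4)} and Corollary~\ref{cor:GIT}]
By Theorems~\ref{thm:prop} and \ref{thm:LL}(1), the degree of $\cO(2)$ on the GIT quotient of cubic fourfolds is $v(D)+v(H_\infty)+2v(F)$. By Proposition~\ref{prop:fourfold} and \eqref{eq:Z}, this equals
\begin{equation}\label{eq:fourfold}
\frac{Z_9}{2^9}\Big(\frac{1850}3\cdot\frac{174611}{6600}+\frac1{396}\Big)
=\frac{7\cdot19\cdot23}{96}\,Z_9
=\frac{23\cdot691\cdot3617\cdot43867}{2^{30}\cdot3^{14}\cdot5^4\cdot7^2\cdot11\cdot13\cdot17}.
\end{equation}
As $\Lambda=\cO(972)$, the volume is $486^{20}=2^{20}3^{100}$ times this number. Corollary~\ref{cor:GIT} follows on multiplying \eqref{eq:threefold} by $(3/5)^{10}$ and \eqref{eq:fourfold} by $2^{-20}$.
\end{proof}

\section{Del Pezzo surfaces of degrees two and one}\label{sec:dP}

In both degrees, the passage from GIT to K-moduli extracts a single divisor over a point. We first determine how this changes the volume.

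\subsection{The volume across a divisorial wall}
Let $\phi\colon Y\to X$ be a birational morphism of normal projective varieties of dimension $m$, whose only exceptional divisor $E$ maps to a point. Suppose that $Y$ and $X$ carry descended CM line bundles $\Lambda_Y$ and $\Lambda_X$, and that they parametrize the same surfaces away from $E$ and a subset of codimension two. Then $\Lambda_Y=\phi^*\Lambda_X-tE$ for some $t\in\bQ$.

\begin{lemma}\label{lem:wall}
Let $A$ be a graded affine space with a coordinate $\epsilon$ of degree $-1$. Let $\cX$ and $\cX'$ be $\bG_m$-equivariant families over $A$, equivariantly isomorphic where $\epsilon\ne0$, with $\lambda(\cX)=b\sigma$ and $\lambda(\cX')=0$. Suppose that, near a general point of $\{\epsilon=0\}$, the family $\cX$ induces a map $g$ to $Y$ and $\cX'$ induces $\phi\circ g$. If $\{\epsilon=0\}$ dominates $E$ and $g^*E=e\cdot\{\epsilon=0\}$, then
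\[
(\Lambda_Y^m)\ =\ (\Lambda_X^m)-\frac be\,\big(\Lambda_Y|_E\big)^{m-1}.
\]
\end{lemma}

\begin{proof}
The isomorphism over $\epsilon\neq0$ gives $\lambda(\cX)=\lambda(\cX')-te\cdot\{\epsilon=0\}$. The divisor $\{\epsilon=0\}$ has class $-\sigma$, so $te=b$. Since $\phi^*\Lambda_X$ is trivial on $E$,
\[
(\Lambda_Y^m)-(\Lambda_X^m)=-tE\cdot\sum_{i=0}^{m-1}\Lambda_Y^i\,(\phi^*\Lambda_X)^{m-1-i}=-t\,(\Lambda_Y|_E)^{m-1}.\qedhere
\]
\end{proof}

\subsection{Degree two}
Let $X$ be the GIT quotient of plane quartics $f$, which parametrizes the surfaces $w^2=f$ in $\bP(1,1,1,2)$.

\begin{theorem}[{\cite[\S5]{OSS16}, \cite[Theorem 1.3 and \S6]{ADL24}}]
Taking branch curves identifies the K-moduli space $Y$ of del Pezzo surfaces of degree two with the K-moduli space of pairs deforming to $(\bP^2,\frac12C)$, where $C$ is a quartic. It is a weighted blowup of $X$ at the double conic. The exceptional divisor $E\simeq\bP(V_8)\git\SL_2$ parametrizes the curves $s^2+f_8(u,v)=0$ on $\bP(1,1,4)$.
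\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)}]
If $f$ has degree $1$, then $w$ has degree $\frac12$, and Lemma~\ref{lem:CM} gives $\lambda=2\big(\frac{11}4-\frac52\cdot\frac12\big)\sigma=3\sigma$. So $\Lambda_X=\cO(3)$. By Shioda \cite[Appendix]{Shi67}, the Hilbert series of the invariants of ternary quartics is $N(t)/\prod_i(1-t^{3i})$, where $i$ runs over $1,2,3,4,5,6,9$ and $N(1)=50$. Hence
\[
(\Lambda_X^6)\ =\ \frac{50}{6!\cdot9}\ =\ \frac5{648}.
\]

Fix a smooth conic $q$. Let $A$ be the space of pairs $(\epsilon,f)$, where $\epsilon$ has degree $-1$ and the quartic $f$ now has degree $2$. Consider
\begin{align*}
\cX&=V(\epsilon s-q,\ w^2-s^2-f)\ \subset\ \bP(1,1,1,2,2)\times A,\\
\cX'&=V(w'^2-q^2-\epsilon^2f)\ \subset\ \bP(1,1,1,2)\times A,
\end{align*}
where $s,w$ have degree $1$ and the other fiber coordinates have degree $0$. The substitution $w'=\epsilon w$ identifies the two families over $\epsilon\ne0$. Lemma~\ref{lem:CM} gives $\lambda(\cX')=0$ and
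\[
\lambda(\cX)\ =\ 2\big(\tfrac{11}4\cdot2-\tfrac52-\tfrac52\big)\sigma\ =\ \sigma .
\]
Over $\epsilon=0$, the branch curve of $\cX'$ is the double conic, which is GIT semistable. That of $\cX$ is $s^2+f_8=0$ on $\bP(1,1,4)$, where $f_8$ is the restriction of $f$ to the conic. Since $f_8$ has degree $2$, we get $\Lambda_Y|_E=\frac12\cO(1)$.

It remains to find $e$. A general pair in $E$ has automorphism group $\mu_2$, generated by $s\mapsto-s$, and its $\bQ$-Gorenstein deformation space is smooth. In our family, the index one cover of the $\frac14(1,1)$-point deforms as $q=\epsilon$. So $\epsilon$ is the pullback of the coordinate that smooths this point. The involution negates this coordinate and fixes its zero locus pointwise. Hence $e=2$. By Lemma~\ref{lem:wall} and Proposition~\ref{prop:binary}(1),
\[
\vol(Y)\ =\ \frac5{648}-\frac12\cdot\frac1{2^5}\cdot\frac1{1008}\ =\ \frac{4471}{580608}.\qedhere
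\]
\end{proof}

\subsection{Degree one}
Let $X=\Proj\bC[V_4\oplus V_6]^{\PGL_2}$, which parametrizes the surfaces $w^2=s^3+f_4s+f_6$ in $\bP(1,1,2,3)$, or equivalently their branch curves on $\bP(1,1,2)$. Let $\fM$ be the K-moduli space of del Pezzo surfaces of degree one.

\begin{theorem}[{\cite[\S5]{OSS16}, \cite[Theorem 1.3 and \S4.1]{ADLLZ26}}]
Let $Y$ be the normalized K-moduli space of pairs $(\bP(1,1,2),cC)$, where $C$ has weighted degree $6$ and $\frac13<c<\frac12$. There are birational morphisms
\[
X\ \xleftarrow{\ \phi\ }\ Y\ \xrightarrow{\ \psi\ }\ \fM,
\]
where $\psi$ is induced by taking double covers. The only exceptional divisor $E$ of $\phi$ maps to the point $[s^2(s+uv)]$. It parametrizes the curves $uvs^2+f_4s+f_6=0$ for which $(f_4,f_6)\in W$ is polystable for $T$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)}]
Put $\Lambda_Y=\psi^*\Lambda$, so that $\vol(\fM)=(\Lambda_Y^8)$. On $X$, the coordinates $s,w$ and the equation have degrees $1,\frac32,3$. Lemma~\ref{lem:CM} gives $\lambda=\big(\frac{17}6\cdot3-\frac52-\frac83\cdot\frac32\big)\sigma=2\sigma$. By Proposition~\ref{prop:binary}(2),
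\[
(\Lambda_X^8)\ =\ \frac{2^8\cdot17}{43545600}\ =\ \frac{17}{170100}.
\]

Let $A=\mathbb{A}^1_\epsilon\times W$, with $\epsilon,f_4,f_6$ of degrees $-1,1,2$. Consider
\begin{align*}
\cX&:\quad w^2=\epsilon s^3+uvs^2+f_4s+f_6,\\
\cX'&:\quad w'^2=s'^3+uvs'^2+\epsilon f_4s'+\epsilon^2f_6,
\end{align*}
where $s,w$ have degree $1$ and $u,v,s',w'$ have degree $0$. The substitution $s'=\epsilon s$, $w'=\epsilon w$ identifies the two families over $\epsilon\ne0$. Over $\epsilon=0$, the branch curve of $\cX'$ is the semistable curve $s'^2(s'+uv)=0$. Lemma~\ref{lem:CM} gives $\lambda(\cX')=0$ and
\[
\lambda(\cX)\ =\ \big(\tfrac{17}6\cdot2-\tfrac52-\tfrac83\big)\sigma\ =\ \tfrac12\sigma .
\]

The normalization $f_4\in\langle u^4,v^4\rangle$ uses up the translations of $s$ by quadratic forms. The automorphisms of $\bP(1,1,2)$ that preserve the normal form are therefore generated by $T\times\bG_m$ and the interchange of $u$ and $v$. The torus acts generically freely on $W$, and the interchange acts nontrivially on $\Proj\bC[W]^T$. So $\Proj\bC[W]^T\to E$ has degree two, and it pulls $\Lambda_Y$ back to $\frac12\cO(1)$. By Proposition~\ref{prop:binary}(3),
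\[
(\Lambda_Y|_E)^7\ =\ \frac12\cdot\frac1{2^7}\cdot\frac{151}{161280}.
\]

The same description shows that a general pair in $E$ has no nontrivial automorphisms. Near this point, $Y$ is thus the quotient of an open subset of $|\cO_{\bP(1,1,2)}(6)|$ by a free action, and $E$ is cut out by the coefficient of $s^3$. Hence $e=1$. Lemma~\ref{lem:wall}, with $b=\frac12$, now gives
\[
\vol(\fM)\ =\ \frac{17}{170100}-\frac{151}{82575360}\ =\ \frac{1093727}{11147673600}.\qedhere
\]
\end{proof}

\end{document}
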